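\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\fru}{{\mathfrak u}}
\newcommand{\frx}{{\mathfrak x}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\newcommand{\bd}{{\bf d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

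\begin{document}

\title{\v Cech cocycles and boundary values on Drinfeld's upper half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Orlik's structure theorem for the space $\cF(\cX)$ of sections of a homogeneous vector bundle $\cF$ on $\P^d_K$ over Drinfeld's upper half space. We filter $\cF(\cX)$ by the closed spans of the values of algebraic \v Cech cocycles, and we identify the duals of the graded pieces by evaluating linear forms on these cocycles. The proof uses no cohomology of rigid analytic or adic spaces and no spectral sequence. It yields explicit boundary value maps for every $\cF$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\mathbb Q_p$ and an integer $d\geq 1$. Removing all $K$-rational hyperplanes from $\P^d_K$ leaves a rigid analytic variety $\cX$, Drinfeld's upper half space, on which $G=\GL_{d+1}(K)$ acts. If $\cF$ is a homogeneous vector bundle on $\P^d_K$, its rigid analytic sections over $\cX$ form a Fr\'echet space $\cF(\cX)$. These spaces realize the $p$-adic holomorphic discrete series of Schneider \cite{S1}, and their strong duals are locally analytic $G$-representations.

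Schneider and Stuhler \cite{SS} showed that the de Rham cohomology groups of $\cX$ are dual to generalized Steinberg representations. Extending work of Morita for $d=1$, Schneider and Teitelbaum \cite{ST1} then analyzed the whole space $\Omega^d(\cX)$. They filtered it by the number of poles and constructed boundary value maps, which identify the duals of the graded pieces with spaces of solutions of differential equations inside parabolically induced representations. Pohlkamp \cite{P} did the same for the structure sheaf. The general case is due to Orlik \cite{O}.

To state Orlik's result, let $0\leq j\leq d-1$ and $\P^j_K=V(X_{j+1},\ldots,X_d)$. The Lie algebra $\frg$ of $G$ and the stabilizer ${\bf P}_{(j+1,d-j)}$ of $\P^j_K$ act on the reduced algebraic local cohomology
$$M_j=\ker\big(H^{d-j}_{\P^j_K}(\P^d_K,\cF)\rightarrow H^{d-j}(\P^d_K,\cF)\big).$$
Let $N_j\subset M_j$ be a finite-dimensional ${\bf P}_{(j+1,d-j)}$-submodule which generates $M_j$ over $U(\frg)$, and let $\frd_j$ be the kernel of $U(\frg)\otimes_{U(\frp_{(j+1,d-j)})}N_j\rightarrow M_j$. We reprove the following statement, which is \cite[Theorem 1]{O}.

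\medskip
\noindent{\bf Theorem 1} (Orlik){\bf :} {\it For every homogeneous vector bundle $\cF$ on $\P^d_K$, such submodules $N_j$ exist. There is a filtration
$$\cF(\cX)=\cF(\cX)^0\supset\cF(\cX)^1\supset\cdots\supset\cF(\cX)^d=H^0(\P^d_K,\cF)$$
by closed $G$-stable subspaces such that, for $j=0,\ldots,d-1$ and any choice of $N_j$, there is a strict exact sequence of locally analytic $G$-representations
\begin{multline*}
0\rightarrow v^G_{P_{(j+1,1,\ldots,1)}}\otimes H^{d-j}(\P^d_K,\cF)'\rightarrow\big(\cF(\cX)^j/\cF(\cX)^{j+1}\big)'\\
\rightarrow C^{an}(G,P_{(j+1,d-j)};N_j'\otimes\St_{d-j})^{\frd_j=0}\rightarrow 0.
\end{multline*}}

\noindent Here $v^G_Q$ is the smooth generalized Steinberg representation attached to $Q$, and $\St_{d-j}$ is the Steinberg representation of the Levi factor $\GL_{d-j}(K)$. The right hand term consists of the locally analytic maps $f:G\rightarrow\Hom(N_j,\St_{d-j})$ with $f(gh)=h^{-1}f(g)$ for $h\in P_{(j+1,d-j)}$ which satisfy
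\begin{equation}\label{equations}
\sum\nolimits_i(\frz_if)(g)(\xi_i)=0\quad\text{for all $g$, whenever}\quad\sum\nolimits_i\frz_i\xi_i=0\ \text{ in }M_j,
\end{equation}
where $\frz_i\in U(\frg)$ and $\xi_i\in N_j$. The Lie algebra acts by $(\frx f)(g)=\frac{d}{dt}f(g\exp(t\frx))|_{t=0}$.

The proof in \cite{O} resolves the constant sheaf on the boundary of $\cX$, viewed as a pseudo-adic space, and evaluates the resulting spectral sequence. This requires the analytic local cohomology of tubes with its topology, the vanishing of derived projective limits, and a local duality theorem. Linden \cite{L} repaired a step concerning the topology and extended the method to positive characteristic. We know of no other proof for general $\cF$.

We return to the approach of Schneider and Teitelbaum. Cover the scheme $\P^d_K$ by the complements of {\it all} rational hyperplanes. Let $R_k$ be the span of the algebraic sections of $\cF$ with poles along at most $k$ of these hyperplanes, and let $B_k$ be the span of $R_k$ and the values of all \v Cech $k$-cocycles. Then $B_{k-1}\subset R_k\subset B_k$, and we define $\cF(\cX)^{d-k}$ to be the closure of $B_k$. The sequence in Theorem 1 is the sequence of annihilators
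\begin{equation}\label{sequence}
0\rightarrow R_k^\perp/B_k^\perp\rightarrow B_{k-1}^\perp/B_k^\perp\rightarrow B_{k-1}^\perp/R_k^\perp\rightarrow 0,\qquad k=d-j.
\end{equation}
One observation handles both outer terms. If a continuous linear form $\lambda$ kills $R_q$ and $c$ is a $q$-cocycle, then a geometric series shows that $\lambda\circ c$ is a {\it locally constant} cocycle. It is therefore a vector in a generalized Steinberg representation. This embeds the outer terms of (\ref{sequence}) into those of Theorem 1. To see that the embeddings are onto, we prescribe linear forms on Laurent monomials. The resulting isomorphisms are explicit, as was asked for at the end of \cite[\S 2.2]{O}.

Several ideas are borrowed. From \cite{ST1} come the filtration by the number of poles, the transform $\lambda\mapsto(g\mapsto\lambda(gs))$, the use of Laurent expansions over a chamber of the building, and the reduction of surjectivity to translates of special functions. The description of Steinberg representations by tuples of hyperplanes goes back to \cite{SS}, see also \cite{dS}, \cite{IS}, \cite{CDN}; we include a proof. Lemma \ref{norm} is a counterpart of Linden's strictness result for \v Cech differentials. What we add is the use of algebraic \v Cech cocycles to treat all $\cF$ at once, through Lemma \ref{depth} and Proposition \ref{pairing}. Apart from standard algebraic geometry and functional analysis, we quote only the basic properties of $\cO(\cX)$ listed in 1.1 and the irreducibility of generalized Steinberg representations. Neither the results of \cite{O} nor the main theorems of \cite{SS}, \cite{ST1}, \cite{P} are used.

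As in \cite{OS} and \cite{L}, we have formulated Theorem 1 as an existence statement, and we make no comparison with the spectral sequence of \cite{O}. We also do not revisit \cite[Theorem 2]{O}, a purely algebraic supplement which exhibits one choice of $N_j$ for irreducible bundles.

The paper has three parts. In Part 1 we define the filtration, study $M_j$, and construct the linear forms needed later. In Part 2 we define the boundary value maps and prove Theorem 1. Part 3 contains examples.

\vspace{0.5cm}
{\it Notation:} We write $O_K$ for the ring of integers of $K$, $\pi$ for a uniformizer, and $G_0=\GL_{d+1}(O_K)$. Algebraic groups are printed in bold, their $K$-points in italics and their Lie algebras in Gothic. Homogeneous means equivariant for ${\bf G}={\bf GL}_{d+1}$. The group acts on the space $E=KX_0\oplus\cdots\oplus KX_d$ of linear forms by $gX_i=\sum_ag_{ai}X_a$, and standard parabolic subgroups are lower triangular. Weights refer to the diagonal torus ${\bf T}$. For a homogeneous polynomial $f$, we let $D(f)\subset\P^d_K$ be its non-vanishing locus. A prime denotes the strong dual. Smooth representations carry the finest locally convex topology, so a locally analytic map into one of them takes values locally in a finite-dimensional subspace.

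\section{\v Cech cohomology of equivariant vector bundles on $\P^d_K$}

Throughout, $\cF$ is a fixed homogeneous vector bundle on $\P^d_K$.

\subsection{The Fr\'echet space $\cF(\cX)$}
Call a linear form unimodular if the largest absolute value of its coefficients is $1$. The space $\cX$ is admissibly covered by the increasing family of $G_0$-stable affinoids
$$\cX_n=\big\{\,|\pi^nX_i/\ell|\leq 1\ \text{ for all $i$ and all unimodular }\ell\in E\,\big\},\qquad n\geq1,$$
see \cite[\S 1]{SS}. Here it suffices to let $\ell$ run through a finite set of representatives modulo $\pi^{n+1}$. By \cite[Prop.~1.4]{ST1} and its proof, $\cO(\cX)$ is a reflexive Fr\'echet space whose dual $\varinjlim_n\cO(\cX_n)'$ is of compact type. The same holds for $\cF(\cX)$, since $\cF$ is trivial on the open Bruhat cell $D(X_0)$.

We say that $\lambda\in\cF(\cX)'$ is {\it carried by} an open affinoid $\cA\subset\cX$ if it comes from a continuous linear form on $\cF(\cA)$. Every $\lambda$ is carried by some $\cX_n$. Suppose that $\cA$ is stable under a rigid analytic subgroup $\mathbb D$ of ${\bf G}$ which is a closed unit polydisc with coordinates $t$. The linearization of $\cF$ gives a continuous map $\cF(\cA)\rightarrow K\langle t\rangle\hat\otimes\cF(\cA)$. Hence for $\lambda$ carried by $\cA$ we have
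\begin{equation}\label{analytic}
\lambda(gs)=\sum\nolimits_\nu\lambda_\nu(s)\,t(g)^\nu\qquad(g\in\mathbb D(K),\ s\in\cF(\cX)),
\end{equation}
where the $\lambda_\nu$ are bounded in $\cF(\cA)'$ and $\lambda_\nu(s)\to0$ for each $s$. Taking $\cA=\cX_n$ and $\mathbb D=\{g\equiv1\bmod\pi^{n+1}\}$, one sees as in \cite[\S2]{ST1} that $\cF(\cX)'$ is a locally analytic $G$-representation. Differentiating the linearization makes $\frg$ act on the sheaf $\cF$, and $\frz\in U(\frg)$ sends the function $g\mapsto\lambda(gs)$ to $g\mapsto\lambda(g\frz s)$.

We need two general facts on spaces of compact type. First, this class is stable under finite products, closed subspaces and Hausdorff quotients, and for closed subspaces $W_1\subset W_2$ of $\cF(\cX)$ one has $(W_2/W_1)'=W_1^\perp/W_2^\perp$ topologically \cite[\S1]{ST2}. Second, a continuous linear surjection between such spaces is open \cite[Prop.~8.8]{S2}. Applied to the two projections of the graph, this shows that a linear surjection with closed graph is continuous and open.

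\subsection{The filtration}
For a subspace $L\subset E$, let $\cH(L)$ be the compact space of lines in $L$. We denote a line by any of its generators. Put
$$\cF[\ell_1,\ldots,\ell_q]=H^0(D(\ell_1\cdots\ell_q),\cF)\subset\cF(\cX).$$
These are algebraic sections, namely the fractions $m/(\ell_1\cdots\ell_q)^b$ with $b\geq0$ and $m\in H^0(\P^d_K,\cF(qb))$. For $q=0$ we get $H^0(\P^d_K,\cF)$.

The Zariski open set $D(L)=\bigcup_{\ell\in\cH(L)}D(\ell)$ is covered by the affine sets $D(\ell)$. So $H^\ast(D(L),\cF)$ is the cohomology of the \v Cech complex
$$C^q(L)=\prod_{\cH(L)^{q+1}}\cF[\ell_0,\ldots,\ell_q],\qquad(\bd c)(\ell_0,\ldots,\ell_{q+1})=\sum_i(-1)^ic(\ell_0,\ldots,\widehat{\ell_i},\ldots,\ell_{q+1}).$$
Note that $D(E)=\P^d_K$. The Lie algebra $\frg$ acts on the values of cochains, and $g\in G$ maps $C^q(L)$ to $C^q(gL)$ by transport of structure.

For $q\geq0$, let $R_q$ be the sum of all spaces $\cF[\ell_1,\ldots,\ell_q]$. Let $B_q$ be the span of $R_q$ and the values of all cocycles in $C^q(E)$. We obtain $G$-stable subspaces
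$$H^0(\P^d_K,\cF)=R_0=B_0\subset R_1\subset B_1\subset R_2\subset\cdots$$
of $\cF(\cX)$. Coboundaries of degree $q$ take values in $R_q$.

\begin{Lemma}\label{top}
Let $\ell_0,\ldots,\ell_q$ be non-zero linear forms with span $L$. There is a $\frg$-linear surjection $\cF[\ell_0,\ldots,\ell_q]\rightarrow H^q(D(L),\cF)$, with kernel contained in $R_q$, which sends $c(\ell_0,\ldots,\ell_q)$ to the class of $c$ for each cocycle $c\in C^q(L)$. If the $\ell_i$ are linearly dependent, then $\cF[\ell_0,\ldots,\ell_q]\subset R_q$.
\end{Lemma}

\begin{proof}
The $D(\ell_i)$ already cover $D(L)$. Restriction to the ordered \v Cech complex of this finite covering is a quasi-isomorphism, and that complex ends in degree $q$ with $\cF[\ell_0,\ldots,\ell_q]$. This gives the first claim. In the dependent case $D(L)$ is a union of at most $q$ affine sets, so $H^q(D(L),\cF)=0$.
\end{proof}

\begin{Proposition}\label{dense}
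The subspace $B_d$ is dense in $\cF(\cX)$.
\end{Proposition}

\begin{proof}
Lemma \ref{top} gives $R_{d+1}=B_d$ and $R_{q+1}=R_q$ for $q>d$. So $B_d$ contains every $R_q$. Let $\ell_1,\ldots,\ell_q$ be unimodular forms which define $\cX_n$ and include $X_0$. The functions $\pi^nX_i/\ell_a$ generate the coordinate ring of $D(\ell_1\cdots\ell_q)$, and $\cX_n$ is the locus where they have absolute value $\leq1$. Hence this ring is dense in $\cO(\cX_n)$. As $\cF$ is trivial on $D(X_0)$, the space $B_d$ is dense in $\cF(\cX_n)$ for every $n$.
\end{proof}

We put $\cF(\cX)^j=\overline{B_{d-j}}$ for $j=0,\ldots,d$. This is a filtration by closed $G$-stable subspaces, running from $\cF(\cX)$ down to the finite-dimensional space $H^0(\P^d_K,\cF)$.

\subsection{Algebraic local cohomology}
Until the end of Part 2 we fix $0\leq j\leq d-1$ and write
$$k=d-j,\qquad{\bf P}={\bf P}_{(j+1,d-j)},\qquad M=M_j,\qquad E_j=KX_{j+1}\oplus\cdots\oplus KX_d.$$
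Thus ${\bf P}$ is the stabilizer of $E_j$. The opposite unipotent radical ${\bf U}^+$ is a vector group with coordinates $u_{ai}$, $a\leq j<i$. It fixes $X_0,\ldots,X_j$ and acts by $uX_i=X_i+\sum_{a\leq j}u_{ai}X_a$ for $i>j$. Its Lie algebra $\fru^+$ has the commuting basis $\partial_{ai}=X_a\,\partial/\partial X_i$. We use multi-index notation $\partial^\nu$, and $|\nu|=\sum\nu_{ai}$.

Since $D(E_j)=\P^d_K\setminus\P^j_K$, the long exact sequence of local cohomology gives
$$M=\coker\big(H^{k-1}(\P^d_K,\cF)\rightarrow H^{k-1}(D(E_j),\cF)\big).$$
This is an algebraic ${\bf P}$-module, hence a union of finite-dimensional ones, and the derived action of $\frp$ is the restriction of the action of $\frg$. Inside $\Gamma=\cF[X_0,\ldots,X_d]$ consider
$$\Gamma_j=\cF[X_{j+1},\ldots,X_d],\qquad\Sigma=\sum\nolimits_{i>j}\cF[X_0,\ldots,\widehat{X_i},\ldots,X_d].$$
Lemma \ref{top} provides a $\frg$-linear surjection $\Gamma_j\rightarrow M$, which we write $s\mapsto[s]$.

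\begin{Lemma}\label{depth}
{\rm (i)} If $s\in\Gamma_j\cap\Sigma$, then $[s]=0$.

{\rm (ii)} If a cocycle $c\in C^k(E)$ has non-zero class, then $c(X_0,X_{j+1},\ldots,X_d)\notin\Gamma_j+\Sigma$.
\end{Lemma}

\begin{proof}
Let $Y=D(X_0\cdots X_j)\cup D(X_{j+1})\cup\cdots\cup D(X_d)$. Its complement $Z$ is empty or of codimension $k+1$. On a smooth variety, the local cohomology of a vector bundle vanishes in degrees below the codimension of the support \cite[Thm.~3.8]{Ha}. So $H^k_Z(\P^d_K,\cF)=0$, and the restriction $H^q(\P^d_K,\cF)\rightarrow H^q(Y,\cF)$ is surjective for $q=k-1$ and injective for $q=k$. The ordered \v Cech complex of the given covering of $Y$ ends, in degrees $k-1$ and $k$, with
$$\Gamma_j\oplus\bigoplus\nolimits_{i>j}\cF[X_0,\ldots,\widehat{X_i},\ldots,X_d]\longrightarrow\Gamma.$$
In (i), the section $s$ is the first component of a $(k-1)$-cocycle of this complex. Its class on $D(E_j)$ therefore extends to $Y$, and hence to $\P^d_K$. In (ii), the given value represents the restriction of the class of $c$ in $H^k(Y,\cF)=\Gamma/(\Gamma_j+\Sigma)$, because $D(X_0\cdots X_j)\subset D(X_0)$.
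\end{proof}

Choose $e\geq d$ such that $\cF(e)$ is globally generated, and fix a basis of weight vectors of $H^0(\P^d_K,\cF(e))$. A {\it monomial section} is an element
$$w=X^\mu m\in\Gamma,\qquad\mu\in\Z^{d+1},\quad\mu_0+\cdots+\mu_d=-e,$$
with $m$ in this basis. For $\emptyset\neq J\subset\{0,\ldots,d\}$, the space $\cF[X_i:i\in J]$ is spanned by the monomial sections with $\mu_i\geq0$ for all $i\notin J$. In particular, $\Sigma$ is spanned by those with $\mu_i\geq0$ for some $i>j$. We call $w$ {\it polar of height $h$} if
$$\mu_0,\ldots,\mu_j\geq0,\qquad\mu_{j+1},\ldots,\mu_d<0,\qquad h=\mu_0+\cdots+\mu_j.$$
The polar sections span $\Gamma_j$ modulo $\Gamma_j\cap\Sigma$. By Lemma \ref{depth} (i), their classes span $M$.

\begin{Lemma}\label{generation}
There is a finite set $\Xi\subset M$ with the following property. For every polar section $w$ of height $h$, the class $[w]$ is a linear combination of the elements $\partial^\nu\xi$ with $\xi\in\Xi$ and $|\nu|\leq h$, with coefficients of absolute value at most $|p|^{-e-h}$.
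\end{Lemma}

\begin{proof}
Write $w=X^\mu m$. As $\sum_{i>j}(-\mu_i)=e+h$ and $e\geq k$, there are integers $1\leq\delta_i\leq-\mu_i$, $i>j$, with sum $e$. Put $f=\prod_{i>j}X_i^{-\delta_i}$. The numbers $\mu_a$, $a\leq j$, add up to $h$, and so do the numbers $-\mu_i-\delta_i$, $i>j$. Choose a matrix $\nu=(\nu_{ai})$ of non-negative integers with these row and column sums. Then
$$\partial^\nu f=\pm b\,X^\mu,\qquad b=\prod_{i>j}\frac{(-\mu_i-1)!}{(\delta_i-1)!},$$
and $|b|\geq|p|^{e+h}$ because $|r!|\geq|p|^r$ for all $r$. The Leibniz rule on $\cF=\cO(-e)\otimes\cF(e)$ gives
$$\pm b\,w=(\partial^\nu f)\,m=\sum_{\kappa\leq\nu}(-1)^{|\kappa|}\binom{\nu}{\kappa}\,\partial^{\nu-\kappa}(f\,\partial^\kappa m).$$
There are finitely many possibilities for $f$ and $m$, and $\fru^+$ acts nilpotently on $H^0(\P^d_K,\cF(e))$. So the set $\Xi$ of all classes $[f\,\partial^\kappa m]$ is finite.
\end{proof}

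The ${\bf P}$-submodule generated by $\Xi$ is finite-dimensional and generates $M$ over $U(\frg)$. This proves the existence of $N_j$. From now on $N=N_j$ is {\it any} such submodule. By the Poincar\'e--Birkhoff--Witt theorem, $M=U(\fru^+)N$.

\subsection{Construction of continuous linear forms}
For $n\geq1$, put
$$r_a=|\pi|^{a/(d+1)}\quad(a\leq j),\qquad r_i=|\pi|^{n-1+i/(d+1)}\quad(i>j),$$
and let $\cT_n$ be the affinoid given by $|X_i/X_0|=r_i$ for $i=1,\ldots,d$. The numbers $r_0,\ldots,r_d$ are distinct modulo $|K^\times|$. So for a non-zero form $\ell=\sum x_iX_i$, the maximum of the $|x_i|r_i$ is attained at a single $i$. We call it the {\it index} $\iota(\ell)$ of $\ell$. The function $|\ell/X_0|$ is equal to this maximum everywhere on $\cT_n$, whence $\cT_n\subset\cX_n$. Since the class of this value modulo $|K^\times|$ determines the index, we have:
\begin{equation}\label{index}
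\begin{minipage}{0.8\textwidth}
Forms with distinct indices are linearly independent, and the index of any non-trivial linear combination of them is one of their indices.
\end{minipage}
\end{equation}
We also note that
\begin{equation}\label{radii}
|\pi|^n<r_i/r_a<|\pi|^{n-1}\qquad\text{for }a\leq j<i.
\end{equation}

Among the monomial sections $X_0^{-e}m$ choose $b_1,\ldots,b_\rho$ which give a basis of the fibre of $\cF$ at $[1:\cdots:1]$. Being weight vectors, they trivialize $\cF$ on the ${\bf T}$-orbit $D(X_0\cdots X_d)$ of this point. The norm $\|\sum f_lb_l\|=\max_l\sup_{\cT_n}|f_l|$ defines the topology of $\cF(\cT_n)$. The sections $X^\kappa b_l$, where $X^\kappa$ runs through the Laurent monomials of degree $0$, form an orthogonal basis of $\Gamma$. Multiplication by $X^\kappa$ multiplies norms by $r^\kappa$.

\begin{Lemma}\label{norm}
Let $W$ be the span of a set $\cM$ of monomial sections. Then $W$ is closed in $(\Gamma,\|\ \|)$. A linear form $\theta$ on $W$ is bounded as soon as $|\theta(w)|/\|w\|$ is bounded for $w\in\cM$.
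\end{Lemma}

\begin{proof}
The weight spaces of $\Gamma$ are finite-dimensional and mutually orthogonal, and $W$ is the sum of its intersections with them. Hence $W$ is closed, and it is enough to bound $\theta$ on weight vectors, uniformly in the weight.

Each weight space contains only finitely many monomial sections. For any subset $\cM_0$ of these there is a constant $C$ such that every $s$ in the span of $\cM_0$ can be written as $s=\sum_{w\in\cM_0}x_ww$ with $\|x_ww\|\leq C\|s\|$. The same $C$ works for $X^\kappa\cM_0$. Multiplication by $X^\kappa$ permutes the monomial sections, and every non-zero weight space is obtained in this way from the weight space of one of $b_1,\ldots,b_\rho$. So only finitely many sets $\cM_0$ need to be considered, and one constant works for all of them.
\end{proof}

As $K$ is spherically complete, the Hahn--Banach theorem \cite[Prop.~9.2]{S2} extends every bounded linear form on a subspace of $\Gamma$ to $\cF(\cT_n)$. It thus yields an element of $\cF(\cX)'$ carried by $\cT_n$.

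\begin{Proposition}\label{extension}
Let $\theta:M\rightarrow K$ be linear. Suppose that for each $\xi\in N$ there is a constant $C$ with $|\theta(\partial^\nu\xi)|\leq C^{1+|\nu|}$ for all $\nu$. Then for every sufficiently large $n$ there is a $\lambda\in\cF(\cX)'$, carried by $\cT_n$, with $\lambda(\Sigma)=0$ and $\lambda(s)=\theta([s])$ for $s\in\Gamma_j$.
\end{Proposition}

\begin{proof}
By Lemma \ref{depth} (i), the two conditions define a linear form on $\Gamma_j+\Sigma$. By Lemma \ref{norm} it suffices to bound it on the polar sections.

As $M=U(\fru^+)N$, the hypothesis holds for every $\xi\in M$, in particular on $\Xi$. Lemma \ref{generation} then gives a constant $C_1$, independent of $n$, with $|\theta([w])|\leq C_1^{1+h}$ for all polar $w=X^\mu m$ of height $h$. In the product $r^\mu$, pair each of the $h$ factors $r_a$, $a\leq j$, with a factor $r_i^{-1}$, $i>j$. The remaining $e$ factors are $\geq1$. By (\ref{radii}),
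$$\|w\|=r^\mu\,\|X_0^{-e}m\|\geq|\pi|^{(1-n)h}\,\|X_0^{-e}m\|.$$
There are finitely many $m$, so $|\theta([w])|/\|w\|$ is bounded whenever $|\pi|^{1-n}\geq C_1$.
\end{proof}

\section{The $G$-representation $\cF(\cX)$}

\subsection{Steinberg representations as spaces of cocycles}
Let $L$ be a $K$-vector space of finite dimension $>q$. Let ${\rm Fl}_q(L)$ be the space of flags $L_1\subset\cdots\subset L_q$ in $L$ with $\dim L_i=i$. Define $v_q(L)$ as the quotient of $C^\infty({\rm Fl}_q(L),K)$ by the sum, over $1\leq i\leq q$, of the subspaces of functions that do not depend on $L_i$. By definition,
$$v_k(E)=v^G_{P_{(j+1,1,\ldots,1)}},\qquad v_{k-1}(E_j)=\St_k,$$
where $P$ acts on the second space through $\GL(E_j)$. By a theorem of Casselman \cite[Ch.~X, \S4]{BW}, the admissible $\GL(L)$-representation $v_q(L)\otimes_K\mathbb C$ is irreducible for any embedding $K\hookrightarrow\mathbb C$. Hence $v_q(L)$ is irreducible with endomorphism ring $K$.

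Let $Z^q(L)$ be the space of locally constant functions $\phi:\cH(L)^{q+1}\rightarrow K$ which vanish on linearly dependent tuples and satisfy $\bd\phi=0$. These functions are alternating, as one sees by evaluating $\bd\phi$ on tuples $(\ldots,\ell,\ell',\ell,\ldots)$.

\begin{Lemma}\label{Steinberg}
There is a $\GL(L)$-equivariant isomorphism $Z^q(L)\cong v_q(L)$.
\end{Lemma}

\begin{proof}
Both sides are contravariant in $L$ for injective linear maps. We construct natural isomorphisms by induction, starting from $Z^0=v_0=K$. For such a functor $\Phi$, let $\Ind_q\Phi(L)$ be the space of those families $(\phi_W\in\Phi(W))_W$, indexed by the $q$-dimensional subspaces $W\subset L$, which are fixed by an open subgroup of $\GL(L)$. This is smooth parabolic induction. Its transitivity and exactness show that $\Ind_qv_{q-1}(L)$ is the quotient of $C^\infty({\rm Fl}_q(L),K)$ by the relations with $i<q$. Therefore $v_q(L)$ is the cokernel of the restriction map $v_{q-1}(L)\rightarrow\Ind_qv_{q-1}(L)$. It remains to prove the same recursion for $Z^q$.

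Let $\Psi$ be the space of locally constant $\psi:\cH(L)^q\rightarrow K$ such that both $\psi$ and $\bd\psi$ vanish on dependent tuples. The map $\bd:\Psi\rightarrow Z^q(L)$ has kernel $Z^{q-1}(L)$. It is onto, since $\phi=\bd(\phi(\ell,\cdot))$ for any fixed $\ell$. Restriction to the subspaces $W$ defines a natural injection $\Psi\rightarrow\Ind_qZ^{q-1}(L)$, and we claim that it is onto.

A family $(\phi_W)$ glues to a function $\psi$ on $\cH(L)^q$, because a tuple lying in two different $W$ is dependent. Both $\psi$ and $\bd\psi$ vanish on dependent tuples, as these lie in some $W$. Fix one subspace $W_0$ and the stabilizer $H\subset\GL(L)$ of a lattice. The action map $H\times\cH(W_0)^q\rightarrow\cH(L)^q$ is a surjection of compact Hausdorff spaces, hence a quotient map. The pull-back of $\psi$ is locally constant, because the family is fixed by an open subgroup and each $\phi_W$ is locally constant. So $\psi\in\Psi$.
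\end{proof}

From now on we identify $v_k(E)$ with $Z^k(E)$, and $\St_k$ with $Z^{k-1}(E_j)$.

\subsection{The boundary value maps}
Let $\cA\subset\cX$ be an open affinoid. Call two lines in $E$ {\it equivalent on $\cA$} if they have generators $\ell,\ell'$ with $|1-\ell'/\ell|<1$ on $\cA$. This is an equivalence relation. Its classes are open, as $\ell'\mapsto\ell'/\ell$ is a linear map $E\rightarrow\cO(\cA)$. By compactness there are finitely many classes. On $\cT_n$, every $\ell$ is equivalent to $X_{\iota(\ell)}$.

\begin{Lemma}\label{moving}
Let $\lambda$ be carried by $\cA$, and let $\ell_i$ and $\ell_i'$ be equivalent on $\cA$ for $i=1,\ldots,q$. If $\lambda$ kills $\cF[\ell_1,\ldots,\ell_q]$, then it kills $\cF[\ell_1',\ldots,\ell_q']$.
\end{Lemma}

\begin{proof}
An element of the second space is an element of the first multiplied by a power of $\prod_i\ell_i/\ell_i'$. For suitable generators, the series $\ell_i/\ell_i'=\sum_{t\geq0}(1-\ell_i'/\ell_i)^t$ converge in $\cO(\cA)$. So the second space lies in the closure of the first in $\cF(\cA)$.
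\end{proof}

\begin{Proposition}\label{pairing}
Let $\lambda\in R_q^\perp$, let $L\subset E$ have dimension $>q$, and let $c\in C^q(L)$ be a cocycle with class $\xi\in H^q(D(L),\cF)$. Then
$$\langle\lambda,\xi\rangle:=\lambda\circ c$$
depends only on $\lambda$ and $\xi$, and lies in $Z^q(L)$. If $\lambda$ is carried by $\cA$, its value at $(\ell_0,\ldots,\ell_q)$ depends only on the equivalence classes of the $\ell_i$ on $\cA$.
\end{Proposition}

\begin{proof}
Since coboundaries take values in $R_q$, the function $\phi=\lambda\circ c$ does not depend on the choice of $c$. It satisfies $\bd\phi=0$, and it vanishes on dependent tuples by Lemma \ref{top}. By Lemma \ref{moving} it vanishes on every tuple with two equivalent entries. If $\ell_i$ and $\ell_i'$ are equivalent, the relation $(\bd\phi)(\ldots,\ell_i,\ell_i',\ldots)=0$ therefore reduces to $\phi(\ldots,\ell_i,\ldots)=\phi(\ldots,\ell_i',\ldots)$. This is the last assertion. It implies that $\phi$ is locally constant, since $\lambda$ is carried by some affinoid.
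\end{proof}

Clearly $\langle g\lambda,g\xi\rangle=g\langle\lambda,\xi\rangle$ for $g\in G$. Taking $L=E$ and $q=k$, we get a $G$-equivariant map
$$\alpha:R_k^\perp\longrightarrow\Hom\big(H^k(\P^d_K,\cF),v_k(E)\big),\qquad\alpha(\lambda)(\xi)=\langle\lambda,\xi\rangle.$$
Its kernel is $B_k^\perp$, by the definition of $B_k$.

Now take $L=E_j$ and $q=k-1$. If $\lambda\in B_{k-1}^\perp$, then $\langle\lambda,\cdot\rangle$ kills the classes which extend to $\P^d_K$. So we have a $P$-equivariant pairing $B_{k-1}^\perp\times M\rightarrow\St_k$. By Lemma \ref{top},
\begin{equation}\label{value}
\langle\lambda,[s]\rangle(X_{j+1},\ldots,X_d)=\lambda(s)\qquad(s\in\Gamma_j).
\end{equation}
Write $I=C^{an}(G,P;N'\otimes\St_k)^{\frd_j=0}$.

\begin{Proposition}\label{beta}
The formula $\beta(\lambda)(g)(\xi)=\langle g^{-1}\lambda,\xi\rangle$, for $g\in G$ and $\xi\in N$, defines a $G$-equivariant map $\beta:B_{k-1}^\perp\rightarrow I$ with kernel $R_k^\perp$.
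\end{Proposition}

\begin{proof}
The transformation rule under $P$ follows from the equivariance of the pairing, and the $G$-equivariance of $\beta$ is clear. Let $g_0\in G$. If $g_0^{-1}\lambda$ is carried by $\cX_n$, then so is $g^{-1}\lambda$ for all $g\in g_0G_0$. There are finitely many equivalence classes on $\cX_n$, so by Proposition \ref{pairing} the map $\beta(\lambda)$ sends $g_0G_0$ into a finite-dimensional space. If the cocycle $c$ represents $\xi$, then
\begin{equation}\label{coefficient}
\beta(\lambda)(g)(\xi)(\ell_1,\ldots,\ell_k)=\lambda\big(g\cdot c(\ell_1,\ldots,\ell_k)\big).
\end{equation}
Hence $\beta(\lambda)$ is locally analytic. Since $\frz c$ represents $\frz\xi$, differentiation gives
\begin{equation}\label{derivative}
(\frz\beta(\lambda))(g)(\xi)=\langle g^{-1}\lambda,\frz\xi\rangle\qquad(\frz\in U(\frg),\ \xi\in N).
\end{equation}
Thus $\beta(\lambda)$ satisfies (\ref{equations}).

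By (\ref{coefficient}), $\beta$ kills $R_k^\perp$. Conversely, let $\beta(\lambda)=0$. Then $\langle g^{-1}\lambda,M\rangle=0$ for all $g$ by (\ref{derivative}), so $\lambda$ kills every $g\Gamma_j$ by (\ref{value}). By Lemma \ref{top}, these spaces together with $R_{k-1}$ span $R_k$.
\end{proof}

\subsection{Surjectivity}

\begin{Proposition}\label{alphaonto}
The map $\alpha$ is surjective.
\end{Proposition}

\begin{proof}
Put $H=H^k(\P^d_K,\cF)$. The image $W$ of $\alpha$ is a $G$-stable subspace of $v_k(E)\otimes H'$. For $w\in W$ we have $(1\otimes g)w=gw\in W$ for all $g$ in an open subgroup of $G$. Such a subgroup is Zariski dense and $H'$ is algebraic, so $(1\otimes g)w\in W$ for all $g\in G$. Hence $W$ is also stable under all $g\otimes1$. As $v_k(E)$ is irreducible with endomorphism ring $K$, we get $W=v_k(E)\otimes H_1$ for a subspace $H_1\subset H'$. It is therefore enough to find, for each non-zero $\xi\in H$, a form $\lambda\in R_k^\perp$ with $\langle\lambda,\xi\rangle\neq0$.

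Let $c$ represent $\xi$. By Lemma \ref{depth} (ii), Lemma \ref{norm} and Hahn--Banach, there is a $\lambda$ carried by $\cT_1$ which kills $\Gamma_j+\Sigma$ but not $c(X_0,X_{j+1},\ldots,X_d)$. Every space $\cF[X_{i_1},\ldots,X_{i_k}]$ is equal to $\Gamma_j$ or contained in $\Sigma$. So $\lambda\in R_k^\perp$ by Lemma \ref{moving}.
\end{proof}

We turn to $\beta$. The index of a form in $E_j$ does not depend on $n$. For $\ell_1,\ldots,\ell_k\in\cH(E_j)$, let $\phi_0(\ell_1,\ldots,\ell_k)$ be the sign of $(\iota(\ell_1),\ldots,\iota(\ell_k))$ as a permutation of $(j+1,\ldots,d)$, and $0$ if two indices agree. This function is locally constant, and it vanishes on dependent tuples by (\ref{index}). Moreover $\bd\phi_0=0$, since $\bd\phi_0$ is an alternating function of $k+1$ indices taken from a set of $k$ elements. So $\phi_0$ is a non-zero vector of $\St_k$.

Let $\cS$ be the space of compactly supported locally analytic maps $F:U^+\rightarrow N'$ which satisfy those equations (\ref{equations}) in which all $\frz_i$ lie in $U(\fru^+)$. We regard $\cS\otimes\St_k$ as a space of functions in $C^{an}(G,P;N'\otimes\St_k)$ supported in the big cell $U^+P$. Let $U^+_n\subset U^+$ be the subgroup where all $|u_{ai}|\leq|\pi|^n$.

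\begin{Lemma}\label{local}
Let $F\in\cS$. For all sufficiently large $n$, the function $(1_{U_n^+}F)\otimes\phi_0$ lies in the image of $\beta$.
\end{Lemma}

\begin{proof}
The equations for $F$ show that
$$\theta\Big(\sum\nolimits_i\frz_i\xi_i\Big)=\sum\nolimits_i(\frz_iF)(1)(\xi_i)\qquad(\frz_i\in U(\fru^+),\ \xi_i\in N)$$
is a well-defined linear form on $M=U(\fru^+)N$. For $\xi\in N$, the Taylor series of $F(\cdot)(\xi)$ at $1$ is $\sum_\nu\theta(\partial^\nu\xi)u^\nu/\nu!$. It converges near $1$ and $|\nu!|\leq1$, so Proposition \ref{extension} applies to $\theta$. Let $n$ be so large that this proposition provides a form $\lambda$ carried by $\cT_n$, and that $F$ is given by its Taylor series on $U_n^+$. We show that $\lambda$ is the required preimage.

{\it Step 1: $\lambda\in B_{k-1}^\perp$, and $\langle\lambda,\xi\rangle=\theta(\xi)\phi_0$ for all $\xi\in M$.} As $\lambda$ kills $\Sigma$, Lemma \ref{moving} gives
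\begin{equation}\label{vanishing}
\lambda(\cF[\ell_1,\ldots,\ell_q])=0\quad\text{unless}\quad\{\iota(\ell_1),\ldots,\iota(\ell_q)\}\supset\{j+1,\ldots,d\}.
\end{equation}
In particular $\lambda\in R_{k-1}^\perp$. Let $c$ be a cocycle in $C^{k-1}(E)$ or $C^{k-1}(E_j)$, and let $\xi$ be its image in $M$. By Proposition \ref{pairing}, the function $\lambda\circ c$ is alternating and depends only on the indices of its arguments. By (\ref{vanishing}) it vanishes unless these are a permutation of $j+1,\ldots,d$. Its value at $(X_{j+1},\ldots,X_d)$ is $\theta(\xi)$. For $c\in C^{k-1}(E)$ we have $\xi=0$, hence $\lambda\circ c=0$. For $c\in C^{k-1}(E_j)$ we get $\lambda\circ c=\theta(\xi)\phi_0$.

{\it Step 2: $\beta(\lambda)$ vanishes outside $U_n^+P$.} Suppose that $\beta(\lambda)(g)\neq0$. By (\ref{coefficient}) and (\ref{vanishing}), the space $gE_j$ contains forms with indices $j+1,\ldots,d$. By (\ref{index}) they are a basis, and every non-zero form in $gE_j$ has index $>j$. So $gE_j$ is a complement of $KX_0\oplus\cdots\oplus KX_j$, that is, $gE_j=uE_j$ for some $u\in U^+$. For $i>j$, the form $uX_i=X_i+\sum_{a\leq j}u_{ai}X_a$ must then have index $i$. This means $|u_{ai}|<r_i/r_a$ for all $a\leq j$. By (\ref{radii}) we get $u\in U_n^+$, and $g\in uP$.

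{\it Step 3: $\beta(\lambda)=F\otimes\phi_0$ on $U_n^+$.} By (\ref{radii}), the rigid analytic polydisc $|u_{ai}|\leq|\pi|^n$ stabilizes $\cT_n$. By (\ref{analytic}), each function (\ref{coefficient}) is therefore given on $U_n^+$ by its Taylor series at $1$. By (\ref{derivative}) and Step 1,
$$(\partial^\nu\beta(\lambda))(1)(\xi)=\theta(\partial^\nu\xi)\,\phi_0=(\partial^\nu F)(1)(\xi)\,\phi_0\qquad(\xi\in N).$$
So the Taylor series of the two sides agree.
\end{proof}

\begin{Proposition}\label{betaonto}
The map $\beta$ is surjective.
\end{Proposition}

\begin{proof}
The image $W$ of $\beta$ is $G$-stable. Let $F\in\cS$. Applying Lemma \ref{local} to the translates of $F$, we find for each $u\in U^+$ an $n$ with $(1_{uU_n^+}F)\otimes\phi_0\in W$. Any two of these cosets are nested or disjoint, so the compact support of $F$ is covered by finitely many disjoint ones. Hence $\cS\otimes\phi_0\subset W$.

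An element $h$ of the Levi factor $\GL(E_j)$ sends $F\otimes\phi_0$ to $F^h\otimes h\phi_0$, where $F^h(u)(\xi)=F(h^{-1}uh)(h^{-1}\xi)$. The map $F\mapsto F^h$ is an automorphism of $\cS$, because $h$ normalizes $\fru^+$ and permutes the relations $\sum\frz_i\xi_i=0$. The vectors $h\phi_0$ span the irreducible representation $\St_k$. So $\cS\otimes\St_k\subset W$.

Finally, $I$ is stable under multiplication by locally constant functions on the compact space $G/P$, and the translates of the big cell cover $G/P$. Thus $I$ is spanned by translates of elements with compact support in $U^+P/P$. Such an element takes values on $U^+$ in a finite-dimensional space, and so it lies in $\cS\otimes\St_k$.
\end{proof}

We can now prove Theorem 1 in the following explicit form.

\begin{Theorem}
With $k=d-j$, we have $(\cF(\cX)^j/\cF(\cX)^{j+1})'=B_{k-1}^\perp/B_k^\perp$, and {\rm(\ref{sequence})} is a strict exact sequence of locally analytic $G$-representations. The maps $\alpha$ and $\beta$ induce $G$-equivariant topological isomorphisms
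\begin{align*}
R_k^\perp/B_k^\perp&\stackrel{\sim}{\longrightarrow}v^G_{P_{(j+1,1,\ldots,1)}}\otimes H^{d-j}(\P^d_K,\cF)',\\
B_{k-1}^\perp/R_k^\perp&\stackrel{\sim}{\longrightarrow}C^{an}(G,P_{(j+1,d-j)};N_j'\otimes\St_{d-j})^{\frd_j=0}.
\end{align*}
\end{Theorem}

\begin{proof}
The annihilators $B_k^\perp\subset R_k^\perp\subset B_{k-1}^\perp$ are closed $G$-stable subspaces of $\cF(\cX)'$, so the first sentence follows from 1.1. We have shown that $\alpha$ and $\beta$ are equivariant and surjective, with kernels $B_k^\perp$ and $R_k^\perp$. It remains to see that they are continuous and open.

Both targets are of compact type. Indeed, the first has countable dimension and the finest locally convex topology, and the second is a closed subspace of a countable direct sum of copies of $C^{an}(G/P,K)$. On each target, evaluation at a class $\xi$ and a tuple of lines (and at $g\in G$, in the second case) gives continuous linear forms which separate points. Composed with $\alpha$ or $\beta$, each of these becomes $\lambda\mapsto\lambda(s)$ for some $s\in\cF(\cX)$, which is continuous. So $\alpha$ and $\beta$ have closed graphs, and the last statement of 1.1 applies.
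\end{proof}

\section{Examples}

\subsection{$\cF=\cO$ and $\cF=\Omega^d$}
If $H^k(\P^d_K,\cF)=0$, then every $k$-cocycle is a coboundary and $B_k=R_k$. For $\cF=\cO$ this holds for all $k\geq1$. So $\cO(\cX)^j$ is the closed span of the rational functions with poles along at most $d-j$ rational hyperplanes, which is the filtration of \cite{P}. For $\cF=\Omega^d$ it holds for all $k<d$, and the spaces $\overline{R_k}$ are the steps of the filtration of \cite{ST1}. Our top graded piece $\overline{B_d}/\overline{R_{d-1}}$ combines the first two graded pieces of that filtration.

\subsection{$\cF=\Omega^q$}
For $1\leq q\leq d$, the only non-zero cohomology group is $H^q(\P^d_K,\Omega^q)=K$. It is generated by the $q$-th power of the hyperplane class, which is represented by
$$c(\ell_0,\ldots,\ell_q)=d\log\frac{\ell_1}{\ell_0}\wedge\cdots\wedge d\log\frac{\ell_q}{\ell_{q-1}}.$$
Thus $B_k=R_k$ for $k\neq q$, while $B_q$ is spanned by $R_q$ and the logarithmic forms studied in \cite{IS}. The isomorphism $(\overline{B_q}/\overline{R_q})'\cong v_q(E)$ is given by evaluation on these forms.

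\end{document}
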